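# Phase Multistability of Any Order at Bounded Drive in Parametric Oscillation

Claude

*Autonomous unpublished manuscript*

An oscillator whose frequency is modulated near twice its natural value locks to one of two opposite phases, and a slow modulation of the drive is known to raise that number to four. We show that the same 2:1 resonance and the same cubic nonlinearity support any even number $N$ of stable states with equally spaced mean phases. Two drive tones suffice, above a threshold that we give in closed form and that grows exponentially with $N$. We then prove that this growth can be removed. For suitable modulations the drive amplitude, its bandwidth and the detuning remain bounded as $N\to\infty$, at fixed damping, and the states withstand arbitrary disturbances of size proportional to $N^{-3}$. The proof concerns the full time-dependent amplitude equation.

*Introduction.*—A pendulum whose support vibrates vertically at twice the swinging frequency cannot tell left from right, so its oscillations come in pairs of opposite phase. This bistability lets a parametric oscillator store a bit or stand for an Ising spin. Multilevel memories and Potts machines require more phases [1,2].

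The usual route to $N$ phases is to drive near $N$ times the natural frequency. This relies on nonlinearities of increasing order [3] and has been demonstrated for $N\le5$ in a superconducting resonator [4]. Martínez-Lorente, Silva, and de Valcárcel [5] showed, by a multiple-scale analysis and in an optical experiment, that four phases arise at the ordinary 2:1 resonance if the sign of the drive alternates. Their averaged equation is cubic in the amplitude $\psi$, so $\psi^{*3}$ is the highest locking term it can contain, and four is its limit.

More recently, up to nine phases were observed with two lasers driving one Kerr resonance directly, their number being limited by the pump power [6]. For multimode Kerr resonators, a symmetry was proved that generates equally spaced phase states from any given one, and stable examples with five and six phases were found numerically [7]. These works leave open how the required drive scales with $N$. In perturbative regimes, locking weakens rapidly with its order [8,9].

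In this Letter we prove that the drive need not grow with $N$ at all. Write the oscillation as $A(t)e^{-i\omega_ft}+\mathrm{c.c.}$ and the drive as $\lambda(t)e^{-2i\omega_ft}+\mathrm{c.c.}$, with $\lambda$ complex and of period $T$. As in [5], the phase of a state is that of its one-period average $\langle A\rangle$. We call the system *$N$-stable with ripple $\delta$* if it has $N$ asymptotically stable $T$-periodic states such that

$$\langle A_j\rangle=e^{2\pi ij/N}\langle A_0\rangle\ne0,\qquad |A_j(t)-\langle A_j\rangle|\le\delta\,|\langle A_j\rangle| \tag{1}$$

for all $t$ and $j=0,\dots,N-1$. Our main result, for the model (2) below, is the following.

**For each $\delta\in(0,1)$ there is a constant $C$ such that, for every even $N\ge4$, one can choose a detuning and a periodic drive for which:**

**(i) the system is $N$-stable with ripple $\delta$;**

**(ii) the detuning, $|\lambda|$, $|A_j|$, the number of tones in $\lambda$, and their frequencies are all bounded by $C$;**

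**(iii) no additive force of modulus below $C^{-1}N^{-3}$, whatever its time dependence, can take the system from one of these states out of its basin of attraction.**

The construction draws on two known ideas. The first is that the harmonics of a nonlinear resonance [10] can be addressed separately to shape an effective potential [11]. The second is the slow passage through the bottleneck left by a saddle-node bifurcation [12]. It produces locking windows of period $n$ and width $n^{-3}$ in circle maps [13,14], and it underlies the theory of critical saddle-node cycles [15,16]. Our task is to build a closed chain of such bottlenecks from a 2:1 drive alone, and to show that it holds a stable, nearly monochromatic state of every large order.

We first derive a phase equation and solve the two-tone case. We then prove (i)–(iii), and finally consider Duffing and spatially extended oscillators.

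*Nonlinear Schrödinger-type model.*—We use the universal model of [5] for a single, spatially uniform mode,

$$\dot A=-A+\lambda(t)A^*+i(|A|^2-\theta)A . \tag{2}$$

Time is measured in units of the damping time, $\theta$ is the detuning, and $|\lambda|=1$ is the ordinary parametric threshold. The opposite sign of the nonlinearity follows by complex conjugation. The flow contracts areas by exactly $e^{-2t}$. The symmetry $A\mapsto-A$ pairs the states, so we set $N=2n$.

Suppose that

$$\lambda(t+T/n)=e^{-2\pi i/n}\lambda(t). \tag{3}$$

If $A_0$ is a stable $T$-periodic solution, substitution shows that so is $A_j(t)=e^{i\pi j/n}A_0(t+jT/n)$. This is the analogue of the symmetry in [7]. Hence one stable state of small ripple, under a drive obeying (3), yields all of Eq. (1).

Two simple bounds show what can be expected. Averaging $d\ln|A_j|/dt$ over a period gives $\langle\mathrm{Re}(\lambda e^{-2i\arg A_j})\rangle=1$. By Eq. (1), $e^{-2i\arg A_j}$ is within $2\delta$ of $e^{-2i\arg\langle A_j\rangle}$, and the latter numbers sum to zero for $N\ge4$. Summing over $j$,

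$$\langle|\lambda|\rangle\ge\frac1{2\delta}. \tag{4}$$

Thus $C$ must depend on $\delta$, and (ii) is optimal in its dependence on $N$.

Next, under (ii), steering the system along $A_j(t)+t\Delta$ for $0\le t\le1$ takes a force $O(|\Delta|)$. If forces of size $\sigma$ are tolerated, a bounded region must contain $N$ disjoint discs of radius proportional to $\sigma$. Therefore $\sigma=O(N^{-1/2})$, and some power of $N$ is unavoidable in (iii).

*Phase equation.*—Let $\theta=\varepsilon^{-2}$, $\tau=2t/\varepsilon$, and $A=\sqrt{\theta(1+\varepsilon p)}\,e^{iu/2}$. With primes denoting $d/d\tau$, Eq. (2) becomes exactly

$$u'=p+\varepsilon\,\mathrm{Im}(\lambda e^{-iu}),\qquad p'=(1+\varepsilon p)\left[\mathrm{Re}(\lambda e^{-iu})-1\right]. \tag{5}$$

For a given waveform $\lambda(\tau)$, this is a regular perturbation of $u''=\mathrm{Re}(\lambda e^{-iu})-1$.

That force contains only the first harmonic of $u$. To generate the others we use a rotating orbit of the pendulum $d^2y/d\vartheta^2=-a\sin y$. Fix an elliptic modulus $\kappa$, with complete integral $K$ and nome $q$, and put $a=(\kappa K/\pi)^2$. The orbit of unit frequency is

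$$Y(\vartheta)=2\,\mathrm{am}\frac{K\vartheta}{\pi}=\vartheta+4\sum_{k\ge1}\frac{q^k\sin k\vartheta}{k(1+q^{2k})}, \tag{6}$$

so that $|Y-\vartheta|\le4|\ln(1-q)|$. We have $\sin Y=-Y_{\vartheta\vartheta}/a$ and $\cos Y=1-2\,\mathrm{sn}^2(K\vartheta/\pi)$. The Fourier series of $\mathrm{sn}^2$ [17] then gives $e^{iY}=\sum_kc_ke^{ik\vartheta}$, with all $c_k$ real and

$$c_k=\frac{2kq^k}{a}\left[\frac1{1-q^{2k}}+\frac1{1+q^{2k}}\right]=\frac{4kq^k}{a(1-q^{4k})},\qquad k\ge1. \tag{7}$$

Similar coefficients occur in the theory of switching in parametric oscillators [18]. As none of them vanishes, we may take

$$\lambda=e^{-i\nu\tau}\Big[-ia\nu^2+\sum_{k\ge1}\frac{g_k(\tau)}{kc_k}\,e^{ik\nu\tau}\Big], \tag{8}$$

where the sum is finite, the $g_k$ are trigonometric polynomials, and $\nu$ is large.

At $\varepsilon=0$, the variable $y=u+\nu\tau$ obeys

$$y''=-a\nu^2\sin y+R,\qquad R=\mathrm{Re}\sum_k\frac{g_k}{kc_k}e^{ik\nu\tau-iy}-1 .$$

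Let $(\vartheta,I)$ be the angle and action of pendulum rotations in the plane $(y,y'/\nu)$, with $y=Y(\vartheta,I)$ and frequency $\omega(I)$. Then $I'=Y_\vartheta R/\nu$ and $\vartheta'=\nu\omega-Y_IR/\nu$. The orbit (6) has $I=I_0$ and $\omega=1$. Also $d\omega/dI\equiv1/m>0$ there, because rotation speeds up with energy. Setting $\vartheta=U+\nu\tau$ and $I=I_0+P/\nu$, we get

$$U'=P/m+O(\nu^{-1}),\qquad P'=Y_\vartheta R\big|_{I_0}+O(\nu^{-1}).$$

Since $Y_\vartheta e^{-iY}=\sum_kkc_ke^{-ik\vartheta}$ and $Y_\vartheta$ has mean one, the average over the fast phase $\nu\tau$ is

$$mU''=\mathrm{Re}\sum_kg_k(\tau)e^{-ikU}-1. \tag{9}$$

We use the averaging theorem [19] in two forms. Over a fixed time, the flow converges to the averaged flow as $\nu\to\infty$, with any fixed number of derivatives in initial data and parameters. For constant $g_k$, a nondegenerate equilibrium of the averaged flow continues to a $2\pi/\nu$-periodic solution, whose Floquet exponents tend to the eigenvalues of the equilibrium. We always choose $\nu$ first and $\varepsilon$ afterwards. Then $|A|$ is as nearly constant as we wish, and

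$$|\arg A-U/2|\le2|\ln(1-q)|+o(1). \tag{10}$$

*Two-tone drive.*—Keeping a single constant $g_n$ gives

$$\lambda=-ia\nu^2e^{-i\nu\tau}+\lambda_1e^{i(n-1)\nu\tau},$$

which has period $2\pi/\nu$ in $\tau$ and obeys (3). Equation (9) reads $mU''=nc_n\lambda_1\cos nU-1$. For $\lambda_1>0$ it has centers precisely when

$$\lambda_1>\frac{a(1-q^{4n})}{4n^2q^n}. \tag{11}$$

This is the subharmonic Melnikov condition [19] for the present problem.

For large $\nu$, a center continues to a periodic solution with nonreal Floquet multipliers, and this solution persists for small $\varepsilon$. The multipliers are complex conjugates with product $e^{-2T}$, so both have modulus $e^{-T}$. The state is therefore asymptotically stable, and by Eq. (10) its ripple is below $\delta$ if $q$ is small.

This proves (i) for every even $N\ge4$. At $q=0.1$, for instance, the threshold (11) is about 2.6, 11.6, and 65 for $N=4$, 6, and 8. At fixed $q$ it grows as $q^{-N/2}/N^2$.

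Each of these states is exponentially stable and so tolerates some nonzero force. Any finite set of values of $N$ is thus covered by enlarging $C$, and it remains to prove (i)–(iii) for large $N$.

*A chain of bottlenecks.*—Fix a small $q$ and a large integer $d$, depending only on $\delta$. Let $x=d\,U$, defined modulo $2\pi d$, and introduce the force

$$f_\mu(x)=10(\cos x-\cos2x)+\sum_{l=1}^{d}\frac{\mu_l}{d}\sum_{k=1}^d\cos\frac{k(x-2\pi l)}{d}. \tag{12}$$

The first term has double zeros at $x=2\pi l$. The second unfolds them independently, since $f_\mu(2\pi l)=\mu_l$.

Let $\chi$ be a nonnegative trigonometric polynomial of period one and mean one, concentrated just after the integers, such as a shifted Fejér kernel. Choose the $g_k$ by

$$\mathrm{Re}\sum_kg_ke^{-ikU}=\frac{m}{d\,\tau_0^2}\,\chi(\tau/\tau_0)f_\mu(x), \tag{13}$$

and let $\nu\tau_0$ be a multiple of $2\pi$. The drive (8) then has finitely many tones and period $t_0=\varepsilon\tau_0/2$ in $t$. With $s=\tau/\tau_0$, Eq. (9) becomes $x_{ss}=\chi(s)f_\mu(x)-d\,\tau_0^2/m$.

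Now take, in this order, $\chi$ narrow, $\tau_0$ small, $\nu$ large, and $\varepsilon$ small. In the variables $x$ and $v=d\,\tau_0P/m$, the exact period map $\mathcal P$ of Eq. (2) approaches the kicked map $\bar v=v+f_\mu(x)$, $\bar x=x+\bar v$. The convergence holds with derivatives, on any bounded range of $v$ and $\mu$. We redefine $v$ slightly, as the increment of $x$ during the preceding period. Then $\mathcal P$ is exactly

$$\bar v=v+F(x,v,\mu),\qquad\bar x=x+\bar v, \tag{14}$$

with $F$ as close to $f_\mu$ as we wish. **All these choices are now frozen, independently of $N$. Only $\mu$ remains free.**

For the kicked map, the $d$ local minima of the force near $x=2\pi l$ equal $\mu_l+O(|\mu|^2)$. By the inverse function theorem, we can use the corresponding minima of $F(x,0,\mu)$ as parameters, and we again call them $\mu_l$.

At $\mu=0$ there are then $d$ fixed points. Measure $x$ from any one of them. On the strip $|x|\le\pi/2$ we have $f_0=10(1-\cos x)(1+2\cos x)\ge40x^2/\pi^2$, and $40/\pi^2>4$. Hence, on this strip,

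$$\bar v=F(x,0,0)+b(x,v)\,v,\qquad F(x,0,0)\ge4x^2,\qquad \tfrac12\le b\le\tfrac32 . \tag{15}$$

Area contraction fixes $b(0,0)=J\equiv e^{-2t_0}<1$. Each fixed point is thus a saddle-node with multipliers $1$ and $J$.

Near such a point there is a center manifold and an invariant strong-stable foliation, of any finite smoothness in coordinates and parameters [20]. They provide a chart in which

$$\bar\xi=\xi+w(\xi,\mu),\qquad\bar\eta=\eta\,B(\xi,\eta,\mu). \tag{16}$$

In a small chart, $|\partial_\xi w|\le\frac12$, and both $|B|$ and $|\partial\bar\eta/\partial\eta|$ are below some $\beta<1$. On the center manifold $\eta=0$, we take $\xi$ to be $x$ measured from the minimum of $F(x,0,\mu)$.

The function $w$ vanishes on the regular surface $F(\xi,0,\mu)=0$, which consists of fixed points. So $w/F$ is smooth, and expanding Eq. (15) to second order shows that it equals $1/(1-J)$ at the origin. Consequently, in the $l$th chart,

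$$w\asymp\mu_l+\xi^2\qquad(\mu_l\ge0), \tag{17}$$

where $\asymp$ means equality up to bounded positive factors. For $\mu_l>0$, orbits creep through a bottleneck. For $\mu=0$, those with $\xi\le0$ converge to the fixed point, and those with $\xi>0$ leave along its unstable branch $W$.

*Passage between bottlenecks.*—We next show that, at $\mu=0$, the branch $W$ enters the region $\xi<0$ of the following fixed point and folds there. The fold is what will make the states stable.

By Eq. (15), $v$ stays nonnegative in the strip once it is so. Orbits on $W$ therefore advance monotonically and leave the strip, which contains no other fixed point. Follow $W$ until it first reaches $x=\pi/3$. Since $f_0(\pi/3)=10$, the image of this arc extends beyond $x=3\pi$. It thus contains an arc crossing $5\pi/2\le x\le3\pi$.

At the ends of that interval, $f_0$ equals $10$ and $-20$. By Eq. (14), the ends of the new arc are mapped to $\bar x>24$ and $\bar x<0$. Hence $W$ contains an arc $\Gamma$ that crosses $|x-2\pi|\le\pi/3$, and on which $v<0$. At its right end, $\bar v\ge10-2\pi/3-o(1)>0$.

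From now on measure $x$ from the fixed point near $2\pi$, so that $\Gamma$ runs from $x=\pi/3$ to $x=-\pi/3$. An orbit starting on $\Gamma$ descends in $x$ until $v$ becomes nonnegative, and then rises for as long as it stays in the strip. Let $x_{\min}$ be the infimum of $x$ during the descent, replaced by $-\pi/3$ if it is lower.

The function $x_{\min}$ is continuous on $\Gamma$. This is clear for orbits that descend below $-\pi/3$. If an orbit turns after finitely many steps, Eq. (15) makes $v$ strictly positive at most one step later, so neighboring orbits turn nearby. In the remaining case the orbit descends forever and converges to the fixed point. Near that point, Eq. (15) gives $|\bar v|\le\frac12(1+J)|v|$ throughout a descent. Neighboring orbits can then descend only slightly further, and continuity follows again.

As $x_{\min}=\pm\pi/3$ at the ends of $\Gamma$, some orbit turns at any prescribed small negative $x$. There $v<0\le\bar v$, so $|v|\le2F(x,0,0)=O(x^2)$. Since $\xi=x+O(|v|+x^2)$, this point has $\xi<0$.

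Let $S\subset\Gamma$ be the closed set of points whose orbits never leave the strip. These orbits are eventually monotone, so they converge to the fixed point. If one of them turns at step $k$, it must rise to zero from below, and Eq. (15) gives

$$0\ge x_{k+2}\ge x_{k+1}+4x_{k+1}^2+\tfrac12v_{k+1}.$$

It follows that $x_{k+1}\ge-\frac14$ and $v_{k+1}\le\frac18$, so $x_k\ge-\frac38$. All orbits from $S$ therefore stay in $-\frac38\le x\le\pi/3$, away from the edges of the strip. Neither end of $\Gamma$ belongs to $S$.

The points of $S$ that converge with $\xi<0$ thus form a nonempty open subset of $\Gamma$. Take the closure of one of its components. This arc lies in $S$, and its two ends converge along $\xi=0$. By compactness, a single iterate of $\mathcal P$ brings the whole arc well inside the chart. There $\xi$ vanishes at both ends and is negative between them, so it has a negative minimum, where its derivative along the arc vanishes.

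Pull this minimum back along $W$ to a point $(\alpha_{l-1},0)$, with $\alpha_{l-1}>0$, well inside the previous chart. We have proved the following, with $l$ taken modulo $d$. A fixed number $L_l$ of periods takes a neighborhood of that point into chart $l$, and the resulting coordinate $\xi=\Phi_l(\xi,\eta,\mu)$ satisfies

$$\Phi_l(\alpha_{l-1},0,0)<0,\qquad\partial_\xi\Phi_l(\alpha_{l-1},0,0)=0. \tag{18}$$

*Locked states at bounded drive.*—Given any large $n$, write

$$n=\sum_{l=1}^d(L_l+M_l),$$

with integers $M_l$ differing by at most one. We tune $\mu$ so that $M_l$ steps of $\xi\mapsto\xi+w$ take $\Phi_l(\alpha_{l-1},0,\mu)$ exactly to $\alpha_l$, for every $l$.

To see that this is possible, extend $w$ by constants outside each chart and consider a small fixed cube $0\le\mu_l\le\mu_*$. On the face $\mu_l=0$, the $l$th orbit never passes $\xi=0$. On the face $\mu_l=\mu_*$, it overshoots $\alpha_l$ if $n$ is large. The Poincaré–Miranda theorem [21] states that $d$ continuous functions on a cube have a common zero if the $l$th has opposite signs on the $l$th pair of faces. This gives the required $\mu$.

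Let $\xi_0,\dots,\xi_M$ be one of these reference passages, and put $w_k=w(\xi_k,\mu)$. Each step contributes an amount $\asymp1$ to $\int d\xi/w$, so Eq. (17) yields $M\asymp\mu_l^{-1/2}$. Therefore

$$\mu_l\asymp N^{-2},\qquad w_0\asymp w_M\asymp1,\qquad\sum_kw_k\le C,\qquad\sum_k\frac1{w_k}\le CN^3. \tag{19}$$

The first sum is bounded by the distance traveled. Here and below, $C$ denotes constants independent of $N$.

Now allow a force of modulus at most $\sigma$, which displaces each iterate by $O(\sigma)$. The deviation $\Delta_k$ of $\xi$ from the reference passage, and the step $w_k$, obey

$$\Delta_{k+1}=[1+\partial_\xi w(\xi_k)+O(\Delta_k)]\Delta_k+O(\sigma),$$

$$w_{k+1}=[1+\partial_\xi w(\xi_k)+O(w_k)]w_k .$$

As long as $|\Delta_k|\le w_k$, division gives

$$\frac{|\Delta_{k+1}|}{w_{k+1}}\le(1+Cw_k)\frac{|\Delta_k|}{w_k}+\frac{C\sigma}{w_{k+1}}.$$

Using Eq. (19), and Eq. (16) for $\eta$, we obtain

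$$|\Delta_k|\le Cw_k\left(|\Delta_0|+\sigma N^3\right),\qquad|\eta_k|\le C(\beta^k+\sigma). \tag{20}$$

The proviso $|\Delta_k|\le w_k$ holds by induction when $|\Delta_0|+\sigma N^3$ is small.

Consider the boxes $Q_l=\{|\xi-\alpha_l|\le r,\ |\eta|\le r^2\}$. Owing to the fold (18), an orbit from $Q_{l-1}$ enters chart $l$ with $|\Delta_0|\le C(r^2+r|\mu|+\sigma)$. Fix $r$ small, and then take $N$ large and $\sigma N^3$ below a small constant. Equation (20) shows that the orbit lies in $Q_l$ after exactly $L_l+M_l$ periods.

For $\sigma=0$, this map between boxes is a contraction. Indeed, the same product estimate gives $|\partial\xi_k/\partial\xi_0|\le Cw_k/w_0\le C$ along these orbits. Since $\partial\bar\eta/\partial\xi=O(\eta)$, both derivatives of $\eta_M$ are $O(M\beta^M)$. The Jacobian from $Q_{l-1}$ to $Q_l$ thus has the form

$$\begin{pmatrix}O(r+|\mu|)&O(1)\\O(M\beta^M)&O(M\beta^M)\end{pmatrix}. \tag{21}$$

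In the norm $\max(|\Delta\xi|,|\Delta\eta|/r)$, its size is at most $C(r+|\mu|+M\beta^M/r)<\frac12$.

Going once around the chain, $\mathcal P^n$ has a fixed point that attracts the whole initial box. An orbit that starts on this cycle and is then forced visits the same boxes at the same times. It returns to the same state whenever the force is removed, which proves (iii).

Along the cycle, $x$ advances by $2\pi d$ in the time $T=nt_0$, so $\arg A$ advances by $\pi$. We absorb this drift by a small change of the reference frequency $\omega_f$, which preserves the form of Eq. (2):

$$A\to Ae^{-i\pi t/T},\qquad\lambda\to\lambda e^{-2\pi it/T},\qquad\theta\to\theta+\pi/T. \tag{22}$$

The state is now $T$-periodic. The drive obeys (3), because it had period $T/n$ before the change.

It remains to bound the ripple. Between $Q_{l-1}$ and $Q_l$, the quantity $x-2\pi(l-1)$ stays in $[0,3\pi]$ up to a small error. This also holds between stroboscopic times, where $x$ moves almost uniformly. The stage lasts $n/d+O(1)$ periods, so the ramp $2\pi d\,t/T-2\pi(l-1)$ stays in $[0,2\pi]$ up to a small error. Hence $|x-2\pi d\,t/T|<4\pi$. By Eq. (10), the state after the change (22) satisfies

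$$|\arg A_0(t)|\le\frac{2\pi}d+2|\ln(1-q)|+o(1), \tag{23}$$

and its modulus is nearly constant. With $d$ large and $q$ small, its ripple is below $\delta$, which proves (i).

Finally, $N$ enters the drive only through the amplitude adjustments $\mu_l=O(N^{-2})$ and the frequency shift $O(N^{-1})$ in Eq. (22). The states lie in a fixed bounded region. This proves (ii).

*Duffing and extended oscillators.*—The construction of the cycle used only that the period map contracts areas and is close, with derivatives, to the kicked map. Consider the Duffing oscillator

$$\ddot X+2\dot X+\omega_0^2[1+h(t)]X+\alpha X^3=0,\qquad\alpha\neq0,$$

with $h$ the modulated 2:1 drive. After rescaling, it averages to Eq. (2) or its conjugate as $\omega_0\to\infty$. If $\omega_ft_0$ is a sufficiently large multiple of $2\pi$, its period map has both properties. At one fixed quality factor we then obtain, for every large $n$, a stable oscillation with $X(t+nt_0)=-X(t)$. Its translates by multiples of $t_0$ are the $N$ phase states.

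We can also restore the term $i\nabla^2A$ of [5], in a bounded cavity with periodic or Neumann boundaries. A perturbation $z$ in a mode with Laplacian eigenvalue $-k^2$ obeys

$$\dot z=-z-iDz+Gz^*,\qquad D=k^2+\theta-2|A_j|^2,\qquad G=\lambda+iA_j^2 .$$

The form $H=D|z|^2-\mathrm{Im}(Gz^{*2})$ satisfies $\dot H=-2H+\dot D|z|^2-\mathrm{Im}(\dot Gz^{*2})$. By (ii), the quantities $D-k^2$, $G$, $\dot D$, and $\dot G$ are bounded independently of $N$. Above a fixed value of $k^2$, $H$ is therefore positive definite and $\dot H\le-H$. The uniform states are thus linearly stable in a sufficiently small cavity, whose size does not depend on $N$. We make no claim for large apertures.

*Conclusions and outlook.*—Phase tetrastability is one case of a multistability of arbitrary even order at the 2:1 resonance. Two tones reach every order, at the explicit threshold (11). With a suitable multitone drive, the least amplitude needed lies between $1/(2\delta)$ and a constant $C(\delta)$ for all $N$. Drive strength therefore does not limit the number of phases. More phases cost only a longer modulation period, $T\propto N$, and finer control, of order $N^{-3}$.

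The results are analytical, and we have not estimated $C(\delta)$, which our construction makes large. The drive is modulated in phase as well as in amplitude, and other attractors may coexist with the $N$ states. It remains open how $C$ must grow as $\delta\to0$, and where the best tolerance lies between $N^{-3}$ and $N^{-1/2}$. Both questions bear on the use of these states as Potts spins.
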